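\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
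\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Gifts and groups of type $E_7$, by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi described the adjoint groups of type $E_7$ over a field of
characteristic $\ne 2,3$ as the automorphism groups of gifts, which are
central simple algebras of degree 56 with additional structure. We give
a short proof of this equivalence which uses no Jordan algebras and no
classification of triple systems. The axioms of a gift produce a root
system, and counting roots identifies it.

The count also shows that the original statement is false in
characteristic 5. We find all the exceptions and prove the theorem in
that characteristic once they are removed.
\end{abstract}

\maketitle

The classical groups of adjoint type are described by algebras with
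involution, and those of types $G_2$ and $F_4$ by octonion and Albert
algebras. For type $E_7$, Garibaldi \cite{G} introduced \emph{gifts}:
triples $(A,\s,\pi)$ made of a central simple algebra of degree 56, a
symplectic involution, and a linear map $\pi\colon A\to A$, subject to
five axioms. His main theorem \cite[3.13]{G} asserts that, in
characteristic $\ne2,3$, taking automorphism groups is an equivalence
from gifts to adjoint groups of type $E_7$.

The substance of the theorem is that an algebraically closed field
carries exactly one gift, and that it has the expected automorphisms.
The proof in \cite{G} draws on four things: the classification of
Freudenthal triple systems by Brown \cite{Br} and Meyberg \cite{Me},
which goes through Jordan algebras; a trace identity of Freudenthal for
the system built from the split Albert algebra; the determination of
the group of that system \cite[3.5]{G2}; and an explicit computation of
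traces in a degenerate system.

We use none of these. The trace axiom of a gift says that a certain
graded Lie algebra has an invariant form (Section \ref{liesec}). The
automorphism group of this Lie algebra is a simple algebraic group. The
number 56 restricts its type to $A_{29}$, $C_{29}$, $D_{16}$ or $E_8$.
One axiom excludes $C_{29}$ directly, and the value of the form on a
single coroot decides among the others (Section \ref{rootsec}). The
theorem follows by descent in Section \ref{eqsec}.

Two corrections to the statement are needed. Two signs in the axioms
are misprinted (Remark \ref{signs}). More seriously, type $A_{29}$ does
occur in characteristic 5, and gives a counterexample (Example
\ref{five}). This can be seen in \cite{G} itself, where the proof of
Theorem 2.3 ends by using $20\ne0$. Theorem \ref{main} below is the
full original statement in characteristic $\ne5$. In characteristic 5
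it omits exactly those gifts whose group is not of type $E_7$.

The tools have a history. The Lie algebra goes back to Freudenthal,
Faulkner \cite{Fa}, and Yamaguti and Asano \cite{YA}, and we use
Elduque's formula for it \cite[\S2]{El}. Its connection with gifts
appears in \cite{Pe}, and an invariant form on it is constructed in
\cite{AD}, starting from a Brown algebra. The link between triple
systems and highest roots is classical in characteristic 0; see also
\cite{He}. The description of $E_7$ by a projection onto its Lie
algebra is familiar from \cite{Cv}. The closest earlier argument is the
passage from a 5-graded Lie algebra to an algebraic group in
\cite[4.1.8]{BDS}, which extends an idea of Premet. It requires certain
exponentials to be automorphisms. In characteristic 5, Stavrova
\cite{Sta} deduced this from the classification of modular simple Lie
algebras; compare also \cite{DM}. In our case the invariant form gives
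it in a few lines. We prove what we need from all of these sources.

\subsection*{Notations and conventions}
Throughout, $F$ is a field of characteristic $\ne2,3$, with separable
closure $F_s$ and algebraic closure $\overline F$. The automorphism
group of a gift is taken as a group scheme. For a root $\alpha$ of a
semisimple group we put $h_\alpha=d\alpha^\vee(1)$.

Besides Galois descent and the tables of root systems \cite{Bou}, we use
the following standard facts, for which see \cite{Mi}, \cite{St1} and
\cite{St2}.
\begin{enumerate}
\item[(a)] A smooth connected group over $\overline F$ with a faithful
irreducible representation is reductive. A split adjoint group with a
split maximal torus is determined by its root system, and isomorphisms
of root systems lift to the groups. Semisimple groups split over $F_s$.
Groups of type $E_7$ have no outer automorphisms.
\item[(b)] The Lie algebra of a simple group of type $C_n$ or $E_7$ over
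$F$ is absolutely simple.
\item[(c)] In the split group of type $E_8$, the roots orthogonal to
the highest root $\theta$ define a simply connected subgroup $E$ of
type $E_7$, with Lie algebra $\e_7$. Under $E$ and the copy of $\fsl_2$
attached to $\theta$,
\[
\e_8=\fsl_2\oplus\e_7\oplus(F^2\otimes V).
\]
Here $V$ is the minuscule $E$-module of dimension 56. It is faithful
for $E$ and absolutely irreducible for $\e_7$.
\end{enumerate}

\section{Background on gifts}

Let $A$ be a central simple $F$-algebra with a symplectic involution
$\s$. For a linear map $f\colon A\to A$, define
$\widehat f\colon A\otimes A\to A$ by $\widehat f(a\otimes a')=f(a)a'$.
Identify $A\otimes A$ with $\End_F(A)$ by letting $a\otimes a'$ act as
$x\mapsto axa'$, and let $\s_2$ be the operator on $A\otimes A$ given by
precomposition with $\s$.

\begin{defn}[{\cite[3.2]{G}}]
A \emph{gift} is a triple $(A,\s,\pi)$ with $(A,\s)$ as above of degree
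56 and $\pi\colon A\to A$ linear, such that
\begin{description}
\item[G1] $\s\pi=\pi\s=-\pi$,
\item[G2] $a\pi(a)\ne2a^2$ for some $a\in\Skew(A,\s)$,
\item[G3] $\pi(\pi(a)a)=0$ for all $a\in\Skew(A,\s)$,
\item[G4] $\widehat f=-\widehat f\s_2$ for $f=\pi+\s-\Id$,
\item[G5] $\Trd(\pi(a)\pi(a'))=24\Trd(\pi(a)a')$ for all $a,a'\in A$.
\end{description}
We call the gift \emph{nondegenerate} if $\dim\im\pi=133$.
\end{defn}

Each axiom states that some linear, bilinear or quadratic map is or is
not zero. So the axioms hold over $F$ if and only if they hold over a
given extension of $F$.

Suppose that $A=\End(V)$. Then $\s$ is adjoint to a nondegenerate
alternating form $b$, and $\Skew(A,\s)=\fsp(V)$. Identify $V\otimes V$
with $A$ by $(x\otimes y)z=b(y,z)x$. Then
\begin{gather*}
\s(x\otimes y)=-y\otimes x,\qquad \tr(a(x\otimes y))=b(y,ax),\\
\s_2\big((x\otimes y)\otimes(z\otimes w)\big)=-(x\otimes z)\otimes(y\otimes w);
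\end{gather*}
see \cite[5.1, 8.6]{KMRT}. A linear map $\pi$ amounts to a bilinear map
$p(x,y)=\pi(x\otimes y)$. We put $\g=\im\pi$ and
\begin{equation}\label{tdef}
t(x,y,z)=(\pi+\s-\Id)(x\otimes y)z=p(x,y)z-b(x,z)y-b(y,z)x.
\end{equation}

\begin{rmk}\label{signs}
The arXiv text of \cite{G} prints $\pi-\s-\Id$ in G4 and $-24$ in G5.
The signs above are the ones used in its proofs \cite[3.3, 3.6]{G},
where G4 is the symmetry of $t$ in $y,z$ and G5 is the identity
\eqref{trid} below. With the printed G4 there would be no gifts at all.
Indeed, $p(x,y)z+b(x,z)y-b(y,z)x$ would be symmetric in $y,z$, and $p$ is
symmetric by G1. Alternating over $x,y,z$ would give
$b(y,z)x+b(z,x)y+b(x,y)z=0$ for all $x,y,z$, which is false.
\end{rmk}

\begin{defn}
With $(V,b)$ as above of dimension 56, we call $(V,b,p)$
\emph{admissible} if $p$ is symmetric with values in $\fsp(V)$ and, for
all $x,y,z\in V$ and $d\in\g$,
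\begin{description}
\item[S1] $p(x,y)z-p(x,z)y=b(x,z)y-b(x,y)z+2b(y,z)x$,
\item[S2] $[d,p(x,y)]=p(dx,y)+p(x,dy)$,
\item[S3] $\tr(d\,p(x,y))=24\,b(y,dx)$,
\item[S4] $\g\ne\fsp(V)$.
\end{description}
\end{defn}

Without S3 and S4, these are the axioms for a symplectic triple system
\cite{YA}. By S2, $\g$ is a Lie subalgebra of $\fsp(V)$.

\begin{lem}\label{dict}
The triple $(\End(V),\s,\pi)$ is a gift if and only if $(V,b,p)$ is
admissible. In that case the trace form is nondegenerate on $\g$.
\end{lem}

\begin{proof}
By the formulas above, G1 says that $p$ is symmetric with values in
$\fsp(V)$. Axiom G4 says that $t(x,y,z)=t(x,z,y)$, which is S1, and G5
is S3. Assume these three conditions. The left side of G5 is symmetric,
so $\pi$ is self-adjoint for the trace form, and then G5 reads
$\pi^2=24\pi$. Hence $\g$ is nondegenerate and $\pi/24$ is the orthogonal
projection onto it.

\emph{G3 is equivalent to S2.} For $a,a',a''\in\fsp(V)$ put
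\[
\tau(a,a',a'')=\tr\big(\pi([\pi a,a'])\,a''\big)=\tr\big([\pi a'',\pi a]\,a'\big).
\]
This form is skew in $a,a''$. By G1 we have
$\pi([\pi a,a])=2\pi(\pi(a)a)$, so G3 says that $\tau$ is also skew in
$a,a'$. Axiom S2 says that $\pi([\pi a,a'])=[\pi a,\pi a']$, that is,
$\tau(a,a',a'')=\tau(a',a'',a)$. Each condition therefore means that
$\tau$ is alternating.

\emph{G2 is equivalent to S4.} If G2 fails, taking traces and
polarizing gives $\pi=2$ on $\fsp(V)$, so S4 fails. If S4 fails, then
$\pi=24$ on $\fsp(V)$, so $p(x,y)z=12\,(b(x,z)y+b(y,z)x)$. Now S1 with
$y=x$ gives $36=3$. Thus $\chr F=11$, so $24=2$ and G2 fails.
\end{proof}

\begin{eg}\label{five}
Let $\chr F=5$. We check that a symplectic triple system of ``special''
type \cite[\S2]{El} is then admissible. Take $V=W\oplus W^*$ with
$\dim W=28$, both summands totally isotropic, and $b(\ell,w)=\ell(w)$.
Let $p$ be symmetric, zero on $W\times W$ and $W^*\times W^*$, with
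$p(w,\ell)\in\mathfrak{gl}(W)\subset\fsp(V)$ given by
\[
p(w,\ell)w'=2\ell(w')w+\ell(w)w'.
\]
The trace of $p(w,\ell)$ on $W$ is $30\,\ell(w)=0$, and the $p(w,\ell)$
with $\ell(w)=0$ span $\fsl(W)$. So $\g=\fsl(W)$, and S4 holds. Axiom S2
holds because $p$ is $\GL(W)$-equivariant, and S1 because
\begin{align*}
t(w,\ell,w')&=t(w,w',\ell)=\ell(w)w'+\ell(w')w,\\
t(\ell,w,\ell')&=t(\ell,\ell',w)=-\ell(w)\ell'-\ell'(w)\ell.
\end{align*}
For $d\in\fsl(W)$ we have $\tr_V(d\,p(w,\ell))=4\,\ell(dw)$. This is S3,
since $4=24$.

We obtain a gift with $\dim\im\pi=783$. Its automorphism group contains
$\GL(W)/\mu_2$, so it is not of type $E_7$.
\end{eg}

\section{A Lie algebra}\label{liesec}

Let $U$ be a plane with an alternating form and a basis $u_+,u_-$ such
that $\pair{u_+}{u_-}=1$. Define $\gamma(u,v)\in\fsl(U)$ by
$\gamma(u,v)w=\pair uw v+\pair vw u$. Put $h=-\gamma(u_+,u_-)$, so that
$hu_\pm=\pm u_\pm$.

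Given an admissible triple, set
\[
L=\fsl(U)\oplus\g\oplus(U\otimes V).
\]
The even part $\fsl(U)\oplus\g$ is a product of Lie algebras and acts on
the odd part $U\otimes V$. We complete this to an anticommutative
bracket by
\begin{equation}\label{bracket}
[u\otimes x,v\otimes y]=b(x,y)\gamma(u,v)+\pair uv\,p(x,y).
\end{equation}
It is $\mathbb Z$-graded, with
\[
L_{\pm2}=F\gamma(u_\pm,u_\pm),\qquad L_{\pm1}=u_\pm\otimes V,\qquad L_0=Fh\oplus\g,
\]
and $\ad h$ acts on $L_n$ as $n$. Note that $L_1$ and $L_{-1}$ generate
$L$, and that $\g$ is the centralizer of $\fsl(U)$. Let $B$ be the
orthogonal sum of the symmetric forms
\[
\tfrac12\tr_U(ss'),\qquad \tfrac1{24}\tr_V(dd'),\qquad -\pair uv\,b(x,y)
\]
on the three summands of $L$. It is nondegenerate by Lemma \ref{dict},
and $B(h,h)=1$.

\begin{lem}\label{lie}
$L$ is a simple Lie algebra, and $B$ is invariant.
\end{lem}

\begin{proof}
By S2 the even part acts by derivations, so the Jacobi identity need
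only be checked on three odd elements. Since $\dim U=2$, we may take
them to be $u\otimes y$, $u\otimes z$, $v\otimes x$. Their Jacobi sum is
\begin{equation}\label{jacobi}
\pair uv\,u\otimes\big(2b(y,z)x+b(x,z)y+p(x,z)y-b(x,y)z-p(x,y)z\big),
\end{equation}
which vanishes by S1.

The form $B$ is clearly invariant under the even part. It remains to
check that
\[
B(a,[u\otimes x,v\otimes y])=B([a,u\otimes x],v\otimes y)
\]
for even $a$. For $a\in\g$ this is S3. For $a\in\fsl(U)$ it is the
formula $\tr(a\gamma(u,v))=-2\pair{au}{v}$.

The eigenvalues $0,\pm1,\pm2$ of $\ad h$ are distinct in $F$, so a
nonzero ideal is graded. It contains a nonzero element of $L_1$ or
$L_{-1}$, because the even part acts faithfully on the odd part. As $b$
is nondegenerate, it contains $L_2$ or $L_{-2}$. It then contains
$\fsl(U)$, hence $U\otimes V$, hence $L$.
\end{proof}

\begin{lem}\label{exp}
For $\xi\in L_{\pm1}$ and $D=\ad\xi$, the map
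$\exp D=\sum_{i=0}^4D^i/i!$ is an automorphism of $L$ preserving $B$.
\end{lem}

\begin{proof}
Say $\xi\in L_1$; the other case is the same. The map $\exp D$ is
unipotent. Since $B$ is nondegenerate, it suffices to show that $\exp D$
preserves $B$ and the alternating form $\omega(a_1,a_2,a_3)=B([a_1,a_2],a_3)$.

Let $\Phi$ be either form. It vanishes on homogeneous arguments unless
their degrees add up to 0. So for homogeneous $a_j$ of total degree $-n$,
\[
\Phi\big((\exp D)a_1,(\exp D)a_2,\dots\big)=
\sum_{\substack{i_1+i_2+\dots=n\\ 0\le i_j\le4}}
\frac{\Phi(D^{i_1}a_1,D^{i_2}a_2,\dots)}{i_1!\,i_2!\cdots}.
\]
For $n\le0$ this equals $\Phi(a_1,a_2,\dots)$, and for $n>0$ we must show
that it is zero. If $n\le4$, then $n!$ is invertible, and $n!$ times the
right side is zero by $n$ applications of the invariance relation
$\sum_j\Phi(\dots,Da_j,\dots)=0$. If $n\ge5$, then $\Phi=\omega$ and two
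of the $a_j$ lie on the line $L_{-2}$. The left side is then zero because
$\omega$ is alternating.
\end{proof}

Reading the construction backwards gives a gift over every $F$.

\begin{eg}\label{split}
Write $\e_8=\fsl(U)\oplus\e_7\oplus(U\otimes V)$ as in (c), with
$h=h_\theta$. The bracket of odd elements is $\fsl(U)$-equivariant and
$U\otimes U\cong\fsl(U)\oplus F$. So this bracket has the form
\eqref{bracket}, with $b$ alternating and $p\colon V\times V\to\e_7$
symmetric. Both are $E$-equivariant, which gives $\e_7\subset\fsp(V)$ and
S2. The vanishing of \eqref{jacobi} gives S1.

On a Chevalley basis of $\e_8$ over $\mathbb Z$, the Killing form is 60
times a unimodular form. Dividing it by 120 and passing to $F$, we get a
nondegenerate invariant form $B$ with $B(h_\alpha,h_\alpha)=1$ for every
root $\alpha$. The three summands are orthogonal. Pairing
$[u_+\otimes x,u_-\otimes y]=-b(x,y)h+p(x,y)$ first with $h$ and then
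with $d\in\e_7$ gives
\[
B(u_+\otimes x,u_-\otimes y)=-b(x,y),\qquad B(d,p(x,y))=b(y,dx).
\]
So $b$ is nondegenerate, and no $d\ne0$ is orthogonal to all values of
$p$. Hence $\g=\e_7$, and S4 holds.

By (b), there is a scalar $c$ with $\tr_V(dd')=cB(d,d')$ on $\e_7$. Choose
the usual coordinates so that $\theta=\ve_1+\ve_2$, and let
$\alpha=\ve_1-\ve_2$. The roots occurring in $u_+\otimes V$ are the 24
roots $\ve_1\pm\ve_j$, $\ve_2\pm\ve_j$ $(3\le j\le8)$, on which $h_\alpha$
is $\pm1$, and 32 roots $\frac12(\ve_1+\ve_2\pm\cdots)$, on which it is 0.
Thus $c=\tr_V(h_\alpha^2)=24$, which proves S3.

We call this admissible triple, and its nondegenerate gift $\G^d$,
\emph{split}.
\end{eg}

\section{A root count}\label{rootsec}

In this section $F$ is algebraically closed and $(V,b,p)$ is admissible.
Let $H\subset\GL(L)$ be the identity component of the group of
automorphisms of $L$ preserving $B$, with its reduced structure. The
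grading of $L$ defines a cocharacter $\chi$ of $H$. Fix a maximal torus
containing its image, and call $\pair\beta\chi$ the \emph{degree} of a
root $\beta$.

\begin{lem}\label{group}
The group $H$ is simple and adjoint, and $\chi=\theta^\vee$ for the
highest root $\theta$ of a suitable positive system. The map $\ad$
identifies $L$ with an $H$-stable ideal of $\Lie H$, and
$L_n=(\Lie H)_n$ for $n\ne0$.
\end{lem}

\begin{proof}
For $\xi\in L_{\pm1}$, the curve $s\mapsto\exp(s\ad\xi)$ lies in $H$ by
Lemma \ref{exp}. So $\Lie H$ contains $\ad L_{\pm1}$, and therefore
contains $\ad L\cong L$ as an $H$-stable ideal. Every $H$-stable subspace
of $L$ is now an ideal of $L$, so $H$ acts irreducibly and is reductive.
Its adjoint representation contains the faithful representation $L$, so
$H$ is semisimple and adjoint.

Let $\delta\in\Lie H$ be nonzero of degree $n\ne0$. It is a derivation of
$L$, and $|n|\le4$, so $n$ is invertible in $F$. From
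$n\delta=[\ad h,\delta]=-\ad(\delta h)$ we get $\delta\in\ad L_n$. Thus
there are 56 roots of degree 1, a single root $\theta$ of degree 2, and
none of higher degree.

The bracket $L_1\times L_1\to L_2$ is a perfect pairing, so $\theta-\beta$
is a root for every root $\beta$ of degree 1. Hence all roots of degree
$\pm1$ lie in the irreducible component containing $\theta$. Any other
simple factor of $H$ would fix $L_{\pm1}$ pointwise, and so act trivially
on $L$. Therefore $H$ is simple.

Choose a positive system whose roots have degree $\ge0$. Its highest root
has maximal degree, so it is $\theta$. By looking at degrees, the
$\theta$-string through a root $\beta$ is $\{\beta\}$ if $\beta$ has degree
0, and $\{\beta-\theta,\beta\}$ if $\beta$ has degree 1. So
$\pair\beta{\theta^\vee}$ is the degree of $\beta$ for every root $\beta$,
and $\chi=\theta^\vee$.
\end{proof}

\begin{prop}\label{unique}
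Over an algebraically closed field, every admissible triple is isomorphic
to the split one or, in characteristic $5$, to the one in Example
\ref{five}.
\end{prop}

\begin{proof}
We first find the type of $H$. The number of roots $\beta$ with
$\pair\beta{\theta^\vee}=1$ is as follows.
\[
\begin{array}{ccccccccc}
A_n&B_n&C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
2n-2&4n-6&2n-2&4n-8&4&14&20&32&56
\end{array}
\]
It equals 56 only for $A_{29}$, $C_{29}$, $D_{16}$ and $E_8$. In type
$C_{29}$, (b) gives $L=\Lie H$. Then
$\dim\g=1711-3-112=1596=\dim\fsp(V)$, contrary to S4.

In the other three types, let $\alpha$ be a root orthogonal to $\theta$.
It is conjugate to $\theta$ under the Weyl group, so $h_\alpha$ is
conjugate to $h_\theta=h$ under $H$. Hence $h_\alpha\in L$ and
$B(h_\alpha,h_\alpha)=1$. Moreover $h_\alpha$ commutes with $L_{\pm2}$, so
it lies in $\g$. By the definition of $B$,
\[
24=\tr_V(h_\alpha^2)=\sum_{\deg\beta=1}\pair\beta{\alpha^\vee}^2\quad\text{in }F.
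\]
We evaluate the sum in the two classical types, with $j\ge3$.
\[
\begin{array}{c|cccc}
&\theta&\text{roots of degree 1}&\alpha&\text{sum}\\ \hline
A_{29}&\ve_1-\ve_2&\ve_1-\ve_j,\ \ve_j-\ve_2&\ve_3-\ve_4&4\\
D_{16}&\ve_1+\ve_2&\ve_1\pm\ve_j,\ \ve_2\pm\ve_j&\ve_1-\ve_2&56
\end{array}
\]
Type $D_{16}$ would require $32=0$, and type $A_{29}$ requires $20=0$. So
$H$ is of type $E_8$, or else $\chr F=5$ and $H$ is of type $A_{29}$.

Next we show that the type determines the triple. Let $(V',b',p')$ give a
group $H'$ of the same type. By (a) there is an isomorphism $H\to H'$
taking $\theta^\vee$ to ${\theta'}^\vee$. Since $L$ is generated by
$(\Lie H)_{\pm1}$, its differential restricts to a graded isomorphism
$\psi\colon L\to L'$ with $\psi(h)=h$. After composing with a suitable
$\chi(s)$, we may assume that $\psi$ fixes $\gamma(u_+,u_+)$. As
$[L_2,L_{-2}]=Fh$, it is then the identity on $\fsl(U)$. It follows that
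$\psi=1\otimes f$ on $U\otimes V$ for some isomorphism $f\colon V\to V'$,
and that $\psi(d)=fdf^{-1}$ for $d\in\g$. By \eqref{bracket}, $f$ carries
$b$ to $b'$ and $p$ to $p'$.

So there is at most one admissible triple up to isomorphism, or at most
two in characteristic 5. Examples \ref{split} and \ref{five} supply that
many, as $133\ne783$.
\end{proof}

\section{The equivalence}\label{eqsec}

We return to an arbitrary field $F$ of characteristic $\ne2,3$.

\begin{lem}\label{aut}
The group scheme $\Aut(\G^d)$ is the split adjoint group
$\overline E=E/\mu_2$ of type $E_7$.
\end{lem}

\begin{proof}
Since $\Aut(\End(V),\s)=\Sp(V)/\mu_2$, we have $\Aut(\G^d)=G/\mu_2$, where
$G$ is the stabilizer of $\pi$ in $\Sp(V)$. By Example \ref{split},
$E\subset G$. To prove equality we may assume $F=\overline F$.

An element of $\Lie G$ normalizes $\g=\im\pi$. Write it as $d+d'$, with
$d\in\g$ and $d'\in\g^\perp$ for the trace form. Then
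$[d',\g]\subset\g\cap\g^\perp=0$. By Schur's lemma $d'$ is a scalar, and
it is skew, so $d'=0$. Thus $\Lie G=\Lie E$, and $G$ is smooth with
identity component $E$.

Each element of $G(F)$ acts on $E$ by an inner automorphism, so by
Schur's lemma it lies in $E(F)\cdot\{\pm1\}$. The center of $E$ acts on
$V$ as $\{\pm1\}$, so $G=E$.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a field of characteristic $\ne2,3$.
\begin{enumerate}
\item If $\chr F\ne5$, every gift over $F$ is nondegenerate. If
$\chr F=5$, the remaining gifts are those which become isomorphic to
Example \ref{five} over $\overline F$, and their automorphism groups are
not of type $E_7$.
\item For a nondegenerate gift $\G$ over $F$, the group $\Aut(\G)$ is
adjoint of type $E_7$. The functor $\G\mapsto\Aut(\G)$ is an equivalence
from the groupoid of nondegenerate gifts over $F$ to the groupoid of
adjoint groups of type $E_7$ over $F$.
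\end{enumerate}
\end{thm}

\begin{proof}
The algebra of a gift splits over $\overline F$. So Lemma \ref{dict} and
Proposition \ref{unique} give (1), and show that a nondegenerate gift $\G$
becomes isomorphic to $\G^d$ over $\overline F$. The $F$-scheme
$\Isom(\G^d,\G)$ then becomes isomorphic to $\overline E$ over
$\overline F$. It is therefore smooth and nonempty, and has an
$F_s$-point. Hence $\G$ and $\G^d$ are isomorphic over $F_s$, and
$\Aut(\G)$ is adjoint of type $E_7$.

By (a), conjugation is a bijection
\begin{equation}\label{inner}
\overline E(F_s)\longrightarrow\Aut(\overline E_{F_s}).
\end{equation}
For nondegenerate gifts $\G$ and $\G'$, the Galois-equivariant map
\[
\Isom(\G,\G')(F_s)\longrightarrow\Isom(\Aut\G,\Aut\G')(F_s)
\]
becomes \eqref{inner} when both gifts are identified with $\G^d$ over
$F_s$. So it is bijective. Taking Galois-fixed points shows that the
functor is fully faithful.

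Finally, an adjoint group of type $E_7$ splits over $F_s$, so by
\eqref{inner} it is the twist of $\overline E$ by a continuous cocycle
with values in $\overline E(F_s)=\Aut(\G^d)(F_s)$. Twist the algebra, the
involution and the map $\pi$ of $\G^d$ by the same cocycle. The resulting
triple over $F$ is a nondegenerate gift, because it becomes one over
$F_s$, and its automorphism group is the given group.
\end{proof}

\section{Applications to triple systems}

A \emph{Freudenthal triple system} in the sense of \cite[1.1]{G} consists
of a symplectic space $(V,b)$ of dimension 56 and a trilinear product $t$.
The form $q(w,x,y,z)=b(w,t(x,y,z))$ is required to be symmetric and
nonzero, and the map $p$ determined by \eqref{tdef} to satisfy
$p(t(x,x,x),x)=0$. The trace criterion of \cite[2.3]{G} was an input to
the original proof. A corrected form of it is now a consequence.

\begin{cor}
A Freudenthal triple system satisfies
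\begin{equation}\label{trid}
\tr\big(p(x,x)p(y,y)\big)=24\big(q(x,x,y,y)-2b(x,y)^2\big)
\end{equation}
for all $x,y$ if and only if $(V,b,p)$ becomes isomorphic over
$\overline F$ to the split triple or, in characteristic $5$, to Example
\ref{five}.
\end{cor}

\begin{proof}
The right side of \eqref{trid} is $24\,b(y,p(x,x)y)$, so \eqref{trid} is
equivalent to S3 by polarization. This proves the ``if'' direction.
Conversely, assume \eqref{trid}, so that G5 holds. The symmetry of $q$
gives G1 and G4. For $a=x\otimes x$ we have $a^2=0$ and
$a\pi(a)x=q(x,x,x,x)x$, which gives G2. Linearizing $p(t(x,x,x),x)=0$
gives
\[
p(t(x,x,z),z)+p(t(z,z,x),x)=0.
\]
With $a'=z\otimes z$, this says $\pi(\pi(a)a'+\pi(a')a)=0$. Such elements
span $\fsp(V)$, so G3 holds. Now apply Lemma \ref{dict} and Proposition
\ref{unique}.
\end{proof}

\end{document}
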